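\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\wn}{\mathord{?}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title{Finite Modules Are Complete for\\ the Classical Linear Category with Units}
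\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finite modules over finite commutative rings give a complete
semantics of the free classical linear category, the two units included.
For every morphism there is one finite model that separates it from all other
parallel morphisms. For the multiplicative part any field works: a diagram
commutes in all $*$-autonomous categories if and only if it commutes for
finite-dimensional modules over finite-dimensional commutative algebras.
We also show that models with cofree exponentials and pushouts are not complete.
\end{abstract}

\section{Introduction}

A class of models is complete for a free category if two morphisms that agree
in all the models are equal. Such a theorem says that a familiar piece of
mathematics obeys no laws beyond the axioms. Sets are complete for the simply
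typed lambda calculus \cite{frie}. Statman proved that finite sets suffice, and
that one finite model separates a given term from all others \cite{stat}.
Vector spaces are complete for symmetric monoidal closed categories
\cite{solo}, and finite-dimensional spaces are complete for traced and for
dagger compact closed categories \cite{hhp,seli}.

For classical linear logic, the known theorems stop short of the units.
R.~Hasegawa turned the free classical linear category, which models the
multiplicative exponential fragment, into a rewriting system \cite{hase20}.
He then showed that linear normal functors determine a normal form, except for
the places where the unit isomorphisms are used \cite{hase21}. The theorem of
de~Carvalho on the relational model is of the same kind: it recovers a proof
structure in which $\bot$ and weakening are not attached to anything
\cite{carv}. Both models identify $\one$ with $\bot$ and $\otimes$ with
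$\parr$. Hasegawa points out that his model cannot resolve the units, and he
leaves them as an open problem.

The missing information is substantial. In a $*$-autonomous category each
$\bot$ is attached to the rest of the proof, and two proofs are equal when the
attachments can be moved, one at a time, from one position to the other
\cite{bcst,last,hugh}. Deciding this is PSPACE-complete, and weakening causes
the same difficulty \cite{heho}. A complete model must therefore detect the
connected components of a hard reconfiguration problem. To our knowledge, no
class of concrete models has been shown to do so, even without exponentials.

We show that elementary commutative algebra does. Let $R$ be a finite
commutative algebra over a prime field. Finite $R$-modules form a
$*$-autonomous category, in which $\one$ is $R$ and $\bot$ is the linear dual
of $R$. These two modules need not be isomorphic. Every set of ideals of $R$
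determines an exponential on this category. All objects and all hom-sets are
finite. Our main result, Theorem~\ref{main}, is the analogue of Statman's
theorem: for every morphism $f$ of the free classical linear category, one of
these models separates $f$ from every other parallel morphism. Equality is
meant in the ordinary sense, with nothing ignored. This contrasts with
provability, for which finite phase spaces are not complete in this fragment
\cite{lafo}. Theorem~\ref{mult} gives the corresponding result for
$*$-autonomous categories, over an arbitrary field.

The proof has three parts. First we describe a proof by a skeleton and a family
of binary trees, taken up to rotations. Next we construct a commutative algebra
in which the rotation classes are linearly independent and the tensor rules are
bilinear maps. This is the main step. Finally we use these maps to build a
linear functional that, on any proof, counts its isomorphisms with the given
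one. Over a large prime field the count does not vanish.

The exponential has to be chosen with care. We exhibit an equation that holds
in every model with pushouts in which $\oc A$ is the cofree commutative
comonoid, but fails in the free category (Proposition~\ref{cofree}).

\medskip\noindent
Remark: The $*$-autonomous structure of module categories is well known; see
\cite{barr}, and \cite{bodr,fssw} under the name of Grothendieck--Verdier
duality. When $R$ is a field and no ideals are chosen, our exponential is the
one studied in \cite{vazd}. Reading syntax back from a model by generic
arguments goes back to \cite{besh}, and counting modulo a large prime is taken
from \cite{hase21}. Our trees are a variant of rewiring, and our skeletons use
the generalized $\wn$-links of \cite{dare}. Shulman embeds polycategories
faithfully in a Chu construction over their own modules \cite{shul}; there the
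ambient category is built from the category to be embedded. The recent papers
\cite{dhpp,ahh} concern full completeness for multiplicative logic and
canonical nets for its intuitionistic version, respectively.

\section{Derivations for the linear category}

We use the definition of \cite{hase21}. A \emph{classical linear category} is a
$*$-autonomous category with a symmetric monoidal comonad
$(\oc,\delta,\varepsilon,\tilde\varphi,\varphi_0)$ and commutative comonoids
$(\oc A,d_A,e_A)$. The families $d$ and $e$ are monoidal natural
transformations, $d_A$ and $e_A$ are coalgebra morphisms, and $\delta_A$ is a
comonoid morphism. We write $\cF$ for the free classical linear category on a
set of atoms. The object $\wn A=(\oc A^*)^*$ is a commutative monoid for
$\parr$. Its multiplication is contraction and its unit is weakening.

A \emph{formula} is built from $X$, $X^*$, $\one$ and $\bot$ by $\otimes$,
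$\parr$, $\oc$ and $\wn$, where $X$ ranges over atoms. Every object of $\cF$ is
isomorphic to a formula, and morphisms $A\to B$ correspond to morphisms
$\one\to A^*\parr B$. So it suffices to study \emph{points} $\one\to C$ of
formulas.

We use the cut-free dyadic calculus \cite{andr}. In a sequent
$\vdash\Theta;\Delta$, the part $\Theta$ declares distinct variables $z:B$, and
$\Delta$ is a list of formulas whose order is immaterial.
\begin{gather*}
\frac{}{\vdash\Theta;X,X^*}\,\mathrm{ax}\qquad
\frac{}{\vdash\Theta;\one}\,\one\qquad
\frac{\vdash\Theta;\Delta}{\vdash\Theta;\Delta,\bot}\,\bot\qquad
\frac{\vdash\Theta;\Delta,A,B}{\vdash\Theta;\Delta,A\parr B}\,\parr\\[1ex]
\frac{\vdash\Theta;\Delta_0,A\quad\vdash\Theta;\Delta_1,B}
     {\vdash\Theta;\Delta_0,\Delta_1,A\otimes B}\,\otimes\qquad
\frac{\vdash\Theta;A}{\vdash\Theta;\oc A}\,\oc\qquad
\frac{\vdash\Theta,z:B;\Delta}{\vdash\Theta;\Delta,\wn B}\,\wn\qquad
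\frac{\vdash\Theta,z:B;\Delta,B}{\vdash\Theta,z:B;\Delta}\,\mathrm{use}
\end{gather*}
A derivation denotes a point of the cotensor of $\wn\Theta$ and $\Delta$, in
any classical linear category. In the first two rules $\wn\Theta$ is introduced
by weakening. In the $\otimes$ rule its two copies are contracted. The $\oc$
rule is promotion, the $\wn$ rule does nothing, and a use is a dereliction
followed by a contraction.

\begin{lemma}\label{deriv}
Every point of a formula $C$ in $\cF$ is denoted by a derivation of
$\vdash\ ;C$.
\end{lemma}

\proof
The structural morphisms are denoted by proofs of the usual sequent calculus,
and composition is cut. Cut elimination and the expansion of axioms preserve
denotations \cite{bier,bcs,mell}. So the point is denoted by a usual cut-free
proof with atomic axioms.

Consider such a proof of $\vdash\wn\Gamma,\Delta$, and assign to each member of
$\Gamma$ a variable of $\Theta$ with the same formula. We claim that the point
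obtained by contracting and weakening $\wn\Gamma$ to $\wn\Theta$ is denoted by
a derivation of $\vdash\Theta;\Delta$. We use induction on the proof. By the
$\wn$ rule we may assume that no member of $\Delta$ begins with $\wn$. A final
contraction or weakening is absorbed by the monoid laws, and a final
dereliction becomes a use. A final promotion becomes the $\oc$ rule, because
$d$ and $e$ are coalgebra morphisms. The other rules are unchanged.
\endproof

\section{Finite module model}\label{model}

Let $k$ be a field and $R$ a finite-dimensional commutative $k$-algebra. We
write $\cM(R)$ for the category of finite-dimensional $R$-modules, with tensor
product over $R$. Put $M^\vee=\Hom_k(M,k)$ and $E=R^\vee$. There are natural
isomorphisms
\[ \Hom_R(M,E)\cong M^\vee,\qquad M\cong M^{\vee\vee}. \]
Hence $E$ is a dualizing object and $\cM(R)$ is $*$-autonomous, with $\one=R$,
$\bot=E$ and $M\parr M'=(M^\vee\otimes M'^\vee)^\vee$.

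We call an $R$-linear map $M\to E$ a \emph{test} on $M$, and we identify tests
with elements of $M^\vee$. A point of $M_1\parr\cdots\parr M_n$ is an
$R$-multilinear map from tuples of tests to $E$. Every $R$-linear map from the
tests on $M$ to $E$ is evaluation at a unique element of $M$.

Now let $k$ be finite and let $\cJ$ be a set of ideals of $R$. We define
$\oc M$ as the $R$-module with one generator $[m]$ for each element $m\in M$,
and the relations
\begin{equation}\label{bang}
 r[m]=r[m']\qquad
 \text{whenever }r\in\fb\in\cJ\text{ and }\fb(m-m')=0 .
\end{equation}
This module is finite. The structural maps are
\begin{gather*}
 \oc f[m]=[fm],\qquad \varepsilon[m]=m,\qquad \delta[m]=[\,[m]\,],\qquad
 d[m]=[m]\otimes[m],\qquad e[m]=1,\\
 \tilde\varphi([m]\otimes[m'])=[m\otimes m'],\qquad \varphi_0(1)=[1].
\end{gather*}

\begin{lemma}
These data make $\cM(R)$ a classical linear category. We denote it by
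$\cM(R,\cJ)$.
\end{lemma}

\proof
Consider finite sets with one equivalence relation $\sim_\fb$ for each
$\fb\in\cJ$, and the functions that preserve every relation. This category has
finite products, computed componentwise. For a module $M$, let $UM$ be its
underlying set, with $m\sim_\fb m'$ if $\fb(m-m')=0$. The functor $U$ has a
left adjoint $L$. Namely, $LP$ is the free module on $P$ modulo $r[p]=r[p']$
for $p\sim_\fb p'$ and $r\in\fb$.

Bilinear maps $LP\times LQ\to M$ are the functions $P\times Q\to UM$ that
preserve the relations in each variable. By transitivity these are the
morphisms $P\times Q\to UM$. Thus $[p]\otimes[q]\mapsto[(p,q)]$ is an
isomorphism $LP\otimes LQ\cong L(P\times Q)$, and $L$ sends the singleton to
$R$. So $L$ is a strong symmetric monoidal left adjoint from a cartesian
category. By Benton's theorem \cite{bent,mell}, the comonad of such an
adjunction carries the structure of a linear category. Here it is $LU=\oc$,
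with the maps above.
\endproof

A choice of modules $\den X$ for the atoms determines a structure-preserving
functor $\den-$ from $\cF$ to $\cM(R,\cJ)$. We record how derivations are
evaluated. A test on $\one$ is an element of $E$, a test on $\bot$ is an
element of $R$, and a test on $\den{X^*}$ is an element of $\den X$. A test on
a cotensor is a sum of tensors of tests. A test on $\den{\wn B}$ is an element
of $\oc(\den B^\vee)$.

Let $\rho$ derive $\vdash\Theta;\Delta$. Take a test $\theta_z$ on $\den B$ for
each $z:B$ in $\Theta$, and a tuple $\tau$ of tests for $\Delta$. We write
$\den\rho(\theta;\tau)\in E$ for the value of $\rho$ at the $[\theta_z]$ and
$\tau$. For a premise $\rho'$ with one active formula, we write $m'$ for the
element such that $\sigma(m')=\den{\rho'}(\theta;\tau,\sigma)$ for all tests
$\sigma$ on that formula. Similarly, the two premises of a $\otimes$ rule give
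elements $m_0$ and $m_1$. According to the last rule of $\rho$, we have
\begin{equation}\label{eval}
\begin{array}{r@{\quad}l@{\qquad}r@{\quad}l}
\mathrm{ax}:&\den\rho(\theta;\sigma,m)=\sigma(m),&
\one:&\den\rho(\theta;\eta)=\eta,\\[.4ex]
\bot:&\den\rho(\theta;\tau,r)=r\den{\rho'}(\theta;\tau),&
\parr:&\den\rho(\theta;\tau,\sigma\otimes\sigma')
        =\den{\rho'}(\theta;\tau,\sigma,\sigma'),\\[.4ex]
\otimes:&\den\rho(\theta;\tau_0,\tau_1,\sigma)=\sigma(m_0\otimes m_1),&
\oc:&\den\rho(\theta;\sigma)=\sigma([m']),\\[.4ex]
\wn:&\den\rho(\theta;\tau,[\sigma])=\den{\rho'}(\theta,\sigma;\tau),&
\mathrm{use}:&\den\rho(\theta;\tau)=\theta_z(m').
\end{array}
\end{equation}
For derivations without exponentials, the first five clauses hold in $\cM(R)$
over any field.

\section{Skeletons and trees}

We first describe the combinatorics of the tensor rule in the abstract.

\begin{definition}
A \emph{schema} is a finite set of \emph{items}, divided into \emph{leaves} and
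\emph{tensors}, with two sets of items $n_0(g)$ and $n_1(g)$ for each tensor
$g$. \emph{Trees} $t$ and their \emph{supports} $|t|$ are defined inductively.
A leaf $a$ is a tree, with support $\{a\}$. Suppose that $t_0,t_1$ are trees,
that $|t_0|$, $|t_1|$ and $\{g\}$ are pairwise disjoint, and that
$n_i(g)\subseteq|t_i|$ for $i=0,1$. Then $g(t_0,t_1)$ is a tree, with support
$|t_0|\cup|t_1|\cup\{g\}$.
\end{definition}

A \emph{half-tree} is a symbol $h=g_i\langle t\rangle$, where
$n_i(g)\subseteq|t|$ and $g\notin|t|$. Its support is $|h|=|t|\cup\{g\}$. If
$t'$ is a tree disjoint from $|h|$ and $n_{1-i}(g)\subseteq|t'|$, we can graft
$h$ onto $t'$. The result $h*t'$ is $g(t,t')$ if $i=0$, and $g(t',t)$ if $i=1$.
A \emph{rotation} is a replacement
\begin{equation}\label{rot}
 h*(h'*t)\ \approx\ h'*(h*t),
\end{equation}
where $h$ and $h'$ have disjoint supports and both $h*t$ and $h'*t$ are
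defined. Two trees are \emph{equivalent} if they are connected by rotations of
subtrees. Equivalent trees have the same support.

For example, the sequent $\vdash\bot\otimes\bot,\bot\otimes\bot,\one,\one,\one$
will give three leaves and two tensors, with all $n_i(g)$ empty. There are 24
trees of full support. They form two classes of 12, as do the proof nets of
this sequent \cite{heho}.

Next we attach schemata to a derivation $\pi$ of $\vdash\ ;C$. A \emph{node} is
an occurrence of a formula to the right of a semicolon. Occurrences that pass
unchanged through a rule are identified, so each node is introduced by exactly
one rule. The \emph{children} of a node introduced by $\otimes$, $\parr$ or
$\oc$ are the active nodes of the premises. Each use $x$ removes a node $v_x$.
The children of a node introduced by $\wn$ are the nodes $v_x$, for the uses
$x$ of its variable; they are not ordered. The nodes form a rooted tree with
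root $C$.

The $\oc$ rules cut $\pi$ into \emph{levels}. Level $0$ extends from the
conclusion up to and including the lowest $\oc$ rules. Each $\oc$ rule $b$
opens a level, also called $b$, which extends from its premise up to and
including the next $\oc$ rules. A node has the level of the rule that
introduces it. A rule lies \emph{within} a level $\ell$ if its level is $\ell$
or is reached from $\ell$ by passing through further $\oc$ rules.

The \emph{skeleton} of $\pi$ consists of the rooted tree of nodes with their
formulas, the pairing of nodes by the ax rules, and the levels of the nodes.
An isomorphism of skeletons may reorder only the children of $\wn$ nodes. The
skeleton forgets the order of the rules inside each level.

Each level $\ell$ has a schema, which depends only on the skeleton. Its leaves
are the ax, $\one$ and $\oc$ rules of level $\ell$, together with a new leaf
$a_x$ for each use $x$ of level $\ell$. Its tensors are the $\otimes$ rules and
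the uses of level $\ell$. For a node $v$ of level $\ell$, and for a use $x$
within $\ell$, we define sets of items $n(v)$ and $p_\ell(x)$ as follows.
\begin{itemize}
\item If $v$ is introduced by an ax, $\one$ or $\oc$ rule $a$, then
 $n(v)=\{a\}$. If $v$ is $\bot$, then $n(v)=\emptyset$.
\item If $v$ is a $\parr$ node with children $v_0,v_1$, then
 $n(v)=n(v_0)\cup n(v_1)$.
\item If $v$ is introduced by a $\otimes$ rule $g$ and has children $v_0,v_1$,
 then $n(v)=n(v_0)\cup n(v_1)\cup\{g\}$. We put $n_i(g)=n(v_i)$.
\item If $v$ is a $\wn$ node, then $n(v)$ is the union of the $p_\ell(x)$, over
 the uses $x$ of its variable.
\item If $x$ has level $\ell$, then $p_\ell(x)=n(v_x)\cup\{x,a_x\}$. We put
 $n_0(x)=n(v_x)$ and $n_1(x)=\{a_x\}$. Otherwise $x$ lies within $b$ for a
 unique $\oc$ rule $b$ of level $\ell$, and $p_\ell(x)=\{b\}$.
\end{itemize}

A subderivation that ends in level $\ell$ determines a tree of this schema. An
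ax, $\one$ or $\oc$ rule gives its leaf. The rules $\bot$, $\parr$ and $\wn$
keep the tree of the premise. A $\otimes$ rule $g$ gives $g(t_0,t_1)$, and a
use $x$ gives $x(t,a_x)$. These are trees because of the following invariant,
which is immediate by induction.
\begin{quote}
$(\dagger)$\quad For a subderivation of $\vdash\Theta;\Delta$, the support of
its tree contains $n(v)$ for every $v$ in $\Delta$. It also contains
$p_\ell(x)$ for every use $x$, in the subderivation, of a variable of $\Theta$.
\end{quote}
We write $t_\ell(\pi)$ for the tree of the whole level $\ell$. It contains every
item of that level.

\begin{definition}
A \emph{similarity} from a derivation $\rho$ to $\pi$ is an isomorphism of
skeletons that carries the tree of each level of $\rho$ to a tree equivalent to
that of the corresponding level of $\pi$.
\end{definition}

\begin{lemma}\label{sound}
Similar derivations denote the same morphism in every classical linear
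category. If they contain no exponentials, they denote the same morphism in
every $*$-autonomous category.
\end{lemma}

\proof
We identify the two skeletons, and first reduce each level to a multiplicative
derivation. For a node $v$ of level $\ell$, define a formula $L_v$. If $v$ is a
literal, a unit or a $\oc$ node, $L_v$ is its formula. The definition commutes
with $\otimes$ and $\parr$. If $v$ is $\wn B$, then $L_v$ is the cotensor of
formulas $P_x$, one for each use of its variable; it is $\bot$ if there is no
use. Here $P_x=L_{v_x}\otimes\one$ if $x$ has level $\ell$, and $P_x=\wn B$
otherwise. Unit isomorphisms, derelictions, contractions and weakenings give
canonical maps $P_x\to\wn B$, and from $L_v$ to the formula of $v$.

In level $\ell$, replace each sequent $\vdash\Theta;\Delta$ by the list of the
$L_v$, for $v$ in $\Delta$, and of the $P_x$, for the uses $x$ of variables of
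$\Theta$ above that sequent. A $\wn$ rule becomes a sequence of $\parr$ rules,
or a $\bot$ rule. A use becomes a $\otimes$ rule whose second premise is
$\vdash\one$. A $\oc$ rule $b$ becomes a non-logical axiom. We obtain a
multiplicative derivation $\pi_\ell$. Let $f_\ell$ be its denotation followed
by the canonical maps, where the axiom $b$ denotes the promotion of $f_b$.

The denotation of a subderivation of $\pi$ is obtained from that of its
replacement by applying the canonical maps and then merging, by the monoid
structure of $\wn B$, the uses of each variable of $\Theta$. This follows by
induction. The multiplicative rules need only naturality and the monoid laws.
The $\wn$ rule holds by the definition of the canonical map, and a use needs
the unit law of $\otimes$. The $\oc$ rule holds because promotion commutes with
contraction and weakening. In particular, $\pi$ denotes $f_0$. By induction on
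levels, starting from the innermost, it now suffices to show that the
denotation of $\pi_\ell$ depends only on the class of its tree.

The items of level $\ell$ are exactly the axioms and the $\otimes$ rules of
$\pi_\ell$, where we count $\one$ rules as axioms. The set $n_i(g)$ consists of
the axioms having a conclusion inside the $i$-th factor of $g$, and the tensors
inside that factor. Every tree determines a \emph{standard} derivation. For
$g(t_0,t_1)$, take the standard derivations of $t_0$ and $t_1$, assemble the two
factors of $g$ by $\parr$ and $\bot$ rules, and apply $\otimes$. The maximal
tensors and axiom conclusions of the $i$-th factor are available for this.
Indeed, their items belong to $n_i(g)\subseteq|t_i|$. They have not been
consumed, since a tensor that contains them is $g$ or contains $g$, whereas
$g\notin|t_i|$. At the end, we assemble the remaining $\parr$ and $\bot$ nodes.

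The derivation $\pi_\ell$ turns into the standard derivation of its tree when
its $\parr$ and $\bot$ rules are permuted downward. In a rotation~\eqref{rot},
both factors facing $t$ can already be assembled from the conclusions of $t$.
So the two standard derivations differ by permutations of $\parr$ and $\bot$
rules and one exchange of independent $\otimes$ rules. All these permutations
preserve denotations in a $*$-autonomous category \cite{bcst,hugh}.
\endproof

\section{Realization of trees}

In this section we fix a schema and a field $k$. Trees, including those inside
half-trees, are taken up to equivalence. Our goal is the following.

\begin{proposition}\label{real}
There are a finite-dimensional commutative $k$-algebra $R$ and an ideal $\fa_u$
for each item $u$ with the following properties. For a set $I$ of items, put
\[ \fa_I=\sum_{u\in I}\fa_u,\qquad
   Y_I=\{\eta\in R^\vee:\fa_I\eta=0\}. \]
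\begin{enumerate}
\item[(i)] There are $k$-linearly independent elements $\eta_t\in Y_{|t|}$, one
 for each class of trees.
\item[(ii)] For each tensor $g$ there is an $R$-bilinear map
 \[ \mu_g:Y_{n_0(g)}\times Y_{n_1(g)}\to Y_{n_0(g)\cup n_1(g)\cup\{g\}}. \]
 If $n_i(g)\subseteq|t_i|$ for $i=0,1$, then $\mu_g(\eta_{t_0},\eta_{t_1})$
 equals $\eta_{g(t_0,t_1)}$ when $g(t_0,t_1)$ is a tree, and $0$ otherwise.
\end{enumerate}
\end{proposition}

The idea is that half-trees are scalars. By~\eqref{rot} they commute, and a
half-tree that cannot yet be grafted simply waits. The difficulty is that
$\mu_g$ must be defined on the whole of an intersection of submodules, not only
on trees. We shall enlarge the algebra until this is possible.

Let $N=\bigoplus_K N_K$ be a finite-dimensional vector space, graded by the sets
$K$ of items. An operator has \emph{degree} $J$ if it maps $N_K$ into
$N_{K\cup J}$ when $K\cap J=\emptyset$, and kills $N_K$ otherwise. The product of
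operators of degrees $J$ and $J'$ has degree $J\cup J'$, and it is zero if $J$
meets $J'$. Nonzero operators of distinct degrees are linearly independent.

\begin{definition}
A \emph{tree module} is such a space $N$, with a commutative algebra
$S=\bigoplus_J S_J$ of operators on $N$, where $S_J$ consists of operators of
degree $J$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The trees are linearly independent elements of $N$, with
 $t\in N_{|t|}$. Each half-tree $h$ is given as an element of $S_{|h|}$, and
 $ht=h*t$ whenever $h*t$ is defined.
\item[(b)] Let $N(I)$ be the $S$-submodule generated by the trees whose support
 contains $I$. There is a homogeneous basis of $N$, with a set of items
 $r(\xi)$ for each basis element $\xi$, such that every $N(I)$ is spanned by
 the $\xi$ with $I\subseteq r(\xi)$.
\end{enumerate}
\end{definition}

We write $N(u)$ for $N(\{u\})$. Condition (b) implies that $N(\emptyset)=N$ and
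$N(I)=\bigcap_{u\in I}N(u)$. An element of $S$ annihilates $N(I)$ exactly when
it kills the trees whose support contains $I$.

\begin{lemma}\label{base}
A tree module exists.
\end{lemma}

\proof
A configuration is a pair $(P,t)$ of a set $P$ of half-trees and a tree $t$,
all with pairwise disjoint supports. Its degree is the union of these supports.
There are finitely many configurations. Rewrite $(P\cup\{h\},t)$ to $(P,h*t)$,
where $h\notin P$, whenever $h*t$ is defined. This preserves degrees and
terminates. If $h$ and $h'$ can both be grafted, each can still be grafted
after the other, and the two results agree by~\eqref{rot}. So normal forms are
unique.

Let $N$ be the span of the configurations modulo rewriting. The normal forms are
a basis, and they include the trees $(\emptyset,t)$. Let $h$ act by adding $h$
to $P$ if $|h|$ is disjoint from the degree, and by $0$ otherwise. This respects
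rewriting, and these operators commute. Let $S$ be the algebra they generate.
Then (a) holds. For a normal form $\xi=(P,t)$, put $r(\xi)=|t|$. Rewriting only
enlarges $|t|$, so (b) holds.
\endproof

\begin{lemma}\label{ext}
Let $(S,N)$ be a tree module. Let $I$ and $J$ be non-empty, and let $c\in S_J$
annihilate $N(I)$. Then $(S,N)$ embeds in a tree module $(S',N')$ in which
\[ c=\sum_{u\in I}c_u,\qquad c_u\in S',\qquad c_uN'(u)=0. \]
Moreover, $S'_K=S_K$ unless $J\subseteq K$.
\end{lemma}

\proof
Let $Z\subseteq N$ be the sum of the $N_K$ with $K\cap J\neq\emptyset$. It is a
submodule, and $cZ=0$. For $u\in I$ put $Q_u=N/(N(u)+Z)$, with degrees shifted
from $K$ to $K\cup J$. Write $y^u$ for the image of $y\in N$ in $Q_u$. Define
the graded $S$-module
\[ N'=\Bigl(N\oplus\bigoplus_{u\in I}Q_u\Bigr)\Big/
      \Bigl\{\,cy-\sum_{u\in I}y^u\ :\ y\in N\Bigr\}. \]
If all $y^u$ vanish, then $y\in N(I)+Z$ by (b), and so $cy=0$. Hence $N$ embeds
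in $N'$, and $S$ acts faithfully on $N'$.

Let $c_u$ send $y\in N$ to $y^u$, and let it kill every $Q_v$. This is well
defined on $N'$, since $cy\in Z$. The operators $c_u$ are $S$-linear and have
degree $J$, and the product of any two of them is zero. Their sum is $c$, both
on $N$ and on the $Q_v$. Let $S'=S+\sum_uSc_u$. It is commutative, and it
differs from $S$ only in degrees containing $J$. The operator $c_u$ kills every
tree containing $u$, so it annihilates $N'(u)$. Condition (a) is inherited.

It remains to check (b). For a basis element $\xi$ of $N$ outside $Z$, put
$I_\xi=I\setminus r(\xi)$. The elements $\xi^u$ with $u\in I_\xi$ form a basis
of $\bigoplus Q_u$. The relations defining $N'$ are spanned by
\[ c\xi=\sum_{u\in I_\xi}\xi^u\qquad(I_\xi\neq\emptyset). \]
Choose $u_\xi\in I_\xi$ for each of these relations. A basis of $N'$ consists
of the old basis and the $\xi^u$ with $u\in I_\xi\setminus\{u_\xi\}$. Put
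$r(\xi^u)=r(\xi)$. For any set $W$ of items we have
$N'(W)=N(W)+\sum_uc_uN(W)$. This is spanned by the $\xi$ and $\xi^u$ with
$W\subseteq r(\xi)$. The omitted elements $\xi^{u_\xi}$ are redundant, because
$c\xi\in N(W)$. So (b) holds.
\endproof

For a tree module, let $\fh$ be the ideal of $S$ generated by the half-trees,
and put $\fs_I=\sum_{u\in I}\Ann_SN(u)$.

\begin{lemma}\label{sat}
There is a tree module in which $\fh\cap\Ann_SN(I)\subseteq\fs_I$ for every $I$.
\end{lemma}

\proof
For $I=\emptyset$ this always holds, since $S$ acts faithfully. Start from
Lemma~\ref{base}, and proceed in stages $m=1,2,\dots$ up to the number of
items. At stage $m$, consider every non-empty $I$ and every $J$ with $m$
elements. Choose a basis of $\fh_J\cap\Ann_SN(I)$, and apply Lemma~\ref{ext} to
each of its members. There are finitely many applications in all.

Half-trees have non-empty support, so $\fh_J$ is determined by the $S_K$ with
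$K\subsetneq J$. These do not change during stage $m$ or later. Whether an
element kills a given tree does not change under extensions either. So the
space $\fh_J\cap\Ann_SN(I)$ treated at stage $m$ is the final one, and it lies
in the final $\fs_I$. Both $\fh$ and $\Ann_SN(I)$ are graded, which completes
the proof.
\endproof

\begin{proof}[Proof of Proposition~\ref{real}]
Take $(S,N)$ from Lemma~\ref{sat}. Let $R=S\oplus N^\vee$ be the trivial
extension of $S$ by the module $N^\vee$, in which $N^\vee\cdot N^\vee=0$. Then
$R^\vee=S^\vee\oplus N$. An element $\zeta\in N^\vee$ kills $S^\vee$, and it
sends $y\in N$ to the functional $s\mapsto\zeta(sy)$ in $S^\vee$. Put
\[ \fa_u=\Ann_SN(u)\oplus N(u)^\perp, \]
where $\perp$ denotes the orthogonal in the dual space. This is an ideal. Since
$N(I)=\bigcap_{u\in I}N(u)$, we have $\fa_I=\fs_I\oplus N(I)^\perp$. A
functional on $R$ is killed by an ideal exactly when it vanishes on that ideal.
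Therefore
\[ Y_I=\fs_I^\perp\oplus N(I). \]
Taking $\eta_t=t\in N$ gives (i).

Fix a tensor $g$ and write $n_i=n_i(g)$. We put $g_i\langle t\rangle=0$ if
$g\in|t|$. For trees with $n_i\subseteq|t_i|$ we have
\begin{equation}\label{sym}
 g_0\langle t_0\rangle\,t_1=g_1\langle t_1\rangle\,t_0 .
\end{equation}
Indeed, both sides are $g(t_0,t_1)$ if this is a tree, and otherwise both
vanish by degrees. Define $S$-linear maps
\[ \psi_i:N(n_i)\to S/\fs_{n_{1-i}},\qquad
   \sum_js_jt_j\mapsto\sum_js_j\,g_i\langle t_j\rangle . \]
To see that they are well defined, suppose that $\sum_js_jt_j=0$. By~\eqref{sym},
the element $\sum_js_jg_i\langle t_j\rangle$ of $\fh$ kills every tree whose
support contains $n_{1-i}$. So it lies in $\fs_{n_{1-i}}$ by Lemma~\ref{sat}.
Equation~\eqref{sym} now extends to $\psi_0(y_0)y_1=\psi_1(y_1)y_0$, for all
$y_i\in N(n_i)$.

The ring $S/\fs_{n_i}$ acts on $Y_{n_i}$. For $\sigma_i\in\fs_{n_i}^\perp$ and
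$y_i\in N(n_i)$, we set
\[ \mu_g(\sigma_0+y_0,\ \sigma_1+y_1)
   =\psi_0(y_0)y_1+\psi_0(y_0)\sigma_1+\psi_1(y_1)\sigma_0 . \]
This is $S$-bilinear. Multiplying it by $\zeta\in N^\vee$ gives
$\psi_0(y_0)(\zeta y_1)=\psi_1(y_1)(\zeta y_0)$. The left side is the result of
multiplying the second argument by $\zeta$, and the right side is the result of
multiplying the first. Hence $\mu_g$ is $R$-bilinear. In particular its values
are killed by $\fa_{n_0}$ and $\fa_{n_1}$. Its values on trees are as stated.

Finally we show that the values are killed by $\fa_g$. The first summand lies
in $N(g)\subseteq Y_{\{g\}}$. The other two lie in $S^\vee$, so they are killed
by $N^\vee$. Let $s\in\Ann_SN(g)$. Each $s\,g_i\langle t\rangle$ belongs to
$\fh$ and kills all trees whose support contains $n_{1-i}$. By Lemma~\ref{sat}
we get $s\psi_i=0$. So $s$ kills the other two summands as well.
\end{proof}

\section{Generic tests}

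Fix a derivation $\pi$ of $\vdash\ ;C$ and a finite field $k$. If $\pi$ has no
exponentials, $k$ may be any field. We construct a model and a test on
$\den C$ that recognizes $\pi$.

Apply Proposition~\ref{real} to the schema of each level $\ell$, obtaining an
algebra $R_\ell$. Put
\[ R=\prod_\ell R_\ell,\qquad E=R^\vee=\bigoplus_\ell E_\ell , \]
and let $1_\ell\in R$ be the identity of $R_\ell$. For items of level $\ell$, we
regard $\fa_I$ as an ideal of $R$ inside $R_\ell$, and $Y_I$ as a submodule of
$E_\ell$. Choose a $k$-linear map $\lambda_\ell:E\to k$ that is $1$ on
$\eta_{t_\ell(\pi)}$ and $0$ on the elements $\eta_t$ of all other classes.

For each use $x$, define an ideal $\fb_x$ of $R$. Its component in $R_\ell$ is
$\fa_{p_\ell(x)}$ if $x$ lies within $\ell$, and all of $R_\ell$ otherwise. Let
$\cJ$ be the set of the $\fb_x$. For an atom $X$, put
\[ \den X=\bigoplus_aR\eta_a , \]
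an external direct sum over the ax rules $a$ of $\pi$ on $X$. This fixes the
model $\cM(R,\cJ)$ and the interpretation.

For each node $v$, of level $\ell$ say, we define a test $\tau_v$ on the
interpretation of its formula. It will satisfy
\begin{equation}\label{inv}
 \tau_v=1_\ell\tau_v,\qquad \fa_{n(v)}\tau_v=0 .
\end{equation}
Equivalently, the values of $\tau_v$ lie in $Y_{n(v)}$. For each use $x$ we also
put
\[ y_x=\mu_x(\tau_{v_x}(-),\ \eta_{a_x}). \]
This is a test on the formula of $v_x$. If $x$ has level $\ell$, the values of
$y_x$ lie in $Y_{p_\ell(x)}\subseteq E_\ell$. Hence $\fb_xy_x=0$. For a set $U$
of uses with the same formula, we write $y_U=\sum_{x\in U}y_x$. The definition
of $\tau_v$ is by induction on the tree of nodes.
\begin{itemize}
\item Let $v$ belong to an ax rule $a$. If its formula is $X$, then $\tau_v$ is
 the projection $\den X\to R\eta_a\subseteq E$. If its formula is $X^*$, then
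 $\tau_v$ is the element $\eta_a$ in the summand $a$ of $\den X$.
\item If $v$ is introduced by a $\one$ rule $a$, then $\tau_v=\eta_a$. If $v$ is
 $\bot$, then $\tau_v=1_\ell$.
\item If $v$ is a $\parr$ node with children $v_0,v_1$, then
 $\tau_v=\tau_{v_0}\otimes\tau_{v_1}$.
\item If $v$ is introduced by a $\otimes$ rule $g$, then
 $\tau_v(m_0\otimes m_1)=\mu_g(\tau_{v_0}(m_0),\tau_{v_1}(m_1))$.
\item If $v$ is introduced by a $\oc$ rule $b$ and has child $v'$, then
 $\tau_v([m])=\lambda_b(\tau_{v'}(m))\,\eta_b$.
\item If $v$ is a $\wn$ node and $U_v$ is the set of uses of its variable, then
 \[ \tau_v=1_\ell\sum_{U\subseteq U_v}(-1)^{|U_v\setminus U|}\,[y_U]. \]
\end{itemize}

\begin{lemma}
The tests $\tau_v$ are well defined and satisfy~\eqref{inv}.
\end{lemma}

\proof
The first four cases follow from Proposition~\ref{real}.

For a $\oc$ node we must check the relations~\eqref{bang}. Suppose that
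$r\in\fb_x$ and $\fb_x(m-m')=0$. We need
$r\,\lambda_b(\tau_{v'}(m-m'))\,\eta_b=0$. If $x$ lies within $b$, then
$p_\ell(x)=\{b\}$, so $r\eta_b=0$. Otherwise $1_b\in\fb_x$, so $1_b(m-m')=0$.
Since $v'$ has level $b$, this gives $\tau_{v'}(m-m')=0$. The values of $\tau_v$
are multiples of $\eta_b$, so \eqref{inv} holds.

For a $\wn$ node, fix $x\in U_v$ and group the sum into differences
$[y_U+y_x]-[y_U]$. Since $\fb_xy_x=0$, each difference is killed by $\fb_x$, and
hence by $\fa_{p_\ell(x)}$. The ideal $\fa_{n(v)}$ is the sum of these ideals.
\endproof

The two exponential tests have complementary roles. The test on $\oc A$ reads
its argument in a different factor of $R$, so scalars of the outer level cannot
enter a promotion. The relations~\eqref{bang} make the test on $\wn B$ satisfy
\eqref{inv}, which ties a $\wn$ node to the uses of its variable.

We now evaluate an arbitrary derivation $\rho$ of $\vdash\Theta;\Delta$ on these
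tests. Its nodes and levels are defined as for $\pi$. An \emph{environment}
consists of a level $\ell$ of $\pi$, a node of $\pi$ of level $\ell$ for each
member of $\Delta$, and a set $U_z$ of uses of $\pi$ for each variable $z$ of
$\Theta$, all with matching formulas. The \emph{value} of $\rho$ is
\[ V(\rho)=1_\ell\,\den\rho\bigl((y_{U_z})_z\,;\ (\tau_v)_v\bigr), \]
where $v$ runs over the chosen nodes. A \emph{labelling} of $\rho$ is a map
$\kappa$ from its nodes to those of $\pi$ that preserves formulas and satisfies
the following conditions.
\begin{enumerate}
\item[(L1)] The members of $\Delta$ go to the chosen nodes. The node removed by
 a use of a variable $z$ of $\Theta$ goes to some $v_x$ with $x\in U_z$.
\item[(L2)] The children of a $\otimes$, $\parr$ or $\oc$ node go to the
 corresponding children of its image. The children of a $\wn$ node are mapped
 \emph{onto} the children of its image.
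\item[(L3)] The two nodes of an ax rule go to the two nodes of an ax rule.
\item[(L4)] The outermost level of $\rho$ goes into $\ell$. The level opened by
 a $\oc$ node goes into the level opened by its image.
\end{enumerate}
So $\kappa$ labels the ax, $\one$, $\oc$, $\otimes$ and use rules of $\rho$ by
items of $\pi$. Its \emph{weight} $w(\kappa)\in E_\ell$ is defined by the last
rule of $\rho$, from the weights $w',w_0,w_1$ of the premises:
\[
\begin{array}{l@{\qquad}l}
 \text{ax or $\one$, labelled $a$:}\ \ \eta_a, &
 \text{$\bot$, $\parr$ or $\wn$:}\ \ w',\\[.4ex]
 \text{$\otimes$, labelled $g$:}\ \ \mu_g(w_0,w_1), &
 \text{use, labelled $x$:}\ \ \mu_x(w',\eta_{a_x}),\\[.4ex]
 \text{$\oc$, labelled $b$:}\ \ \lambda_b(w')\,\eta_b .
\end{array}
\]
By induction, the weight is either $0$ or $\eta_t$, where $t$ is the tree of the
outermost level of $\rho$ with its items relabelled by $\kappa$. In the latter
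case $t$ satisfies $(\dagger)$ for the labels. For the uses in $(\dagger)$ this
follows from (L4), and for a $\wn$ rule it then follows from the surjectivity
in (L2). In particular, the arguments of $\mu_g$ and $\mu_x$ always lie in
their domains.

\begin{lemma}\label{enum}
$V(\rho)=\sum_\kappa w(\kappa)$, where $\kappa$ ranges over the labellings of
$\rho$.
\end{lemma}

\proof
We use induction on $\rho$ and the clauses~\eqref{eval}. For an ax rule, the
value is $\eta_a$ if the two chosen nodes belong to the same ax rule $a$, and
$0$ otherwise. This agrees with (L3). The rules $\one$, $\bot$ and $\parr$ are
immediate.

For a $\otimes$ rule whose chosen node has rule $g$, the value is
$\mu_g(\tau_{v_0}(m_0),\tau_{v_1}(m_1))$. The two arguments are the values of
the premises, and we conclude by bilinearity. For a $\oc$ rule whose chosen node
has rule $b$, the value is $\lambda_b(\tau_{v'}(m'))\eta_b$. Here
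$\tau_{v'}(m')$ is the value of the premise in level $b$, and $\lambda_b$ is
$k$-linear.

For a use of $z$, the value is $1_\ell\sum_{x\in U_z}y_x(m')$. Only the uses $x$
of level $\ell$ contribute. Each contributes
$\mu_x(\tau_{v_x}(m'),\eta_{a_x})$, and $\tau_{v_x}(m')$ is the value of the
premise when $v_x$ is chosen for the removed formula.

For a $\wn$ rule with variable $z$ and chosen node $v$, the value is the
alternating sum, over $U\subseteq U_v$, of the values of the premise with
$U_z=U$. Consider a labelling of the premise that sends the uses of $z$ onto a
set $U'\subseteq U_v$. Its weight occurs with coefficient
\[ \sum_{U'\subseteq U\subseteq U_v}(-1)^{|U_v\setminus U|}. \]
This is $1$ if $U'=U_v$, and $0$ otherwise, in agreement with (L2).
\endproof

\begin{proposition}\label{count}
Let $\tau$ be the test of the root of $\pi$. For every derivation $\rho$ of
$\vdash\ ;C$, the scalar $\lambda_0(\den\rho(\tau))$ is the image in $k$ of the
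number of similarities from $\rho$ to $\pi$.
\end{proposition}

\proof
By Lemma~\ref{enum}, the scalar is $\sum_\kappa\lambda_0(w(\kappa))$. Each term
is $0$ or $1$. It is $1$ exactly when $\kappa$ carries the tree of level $0$ of
$\rho$ to a tree equivalent to $t_0(\pi)$, and the tree above each $\oc$ rule
labelled $b$ to a tree equivalent to $t_b(\pi)$. Every similarity is a
labelling with this property.

Conversely, let $\kappa$ have this property. The tree $t_0(\pi)$ contains each
item of level $0$ exactly once. So each $\oc$ rule of level $0$ is a label
exactly once. By induction on levels, every item of $\pi$ is a label exactly
once. In particular this holds for every use. Now $\kappa$ sends the root to
the root and children to children. By induction from the root, every node of
$\pi$ has exactly one preimage. Thus $\kappa$ is an isomorphism of skeletons,
and it is a similarity.
\endproof

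\section{Completeness}

\begin{theorem}\label{main}
Let $f:A\to B$ be a morphism of the free classical linear category. For every
sufficiently large prime $p$ there are a finite commutative
$\mathbb F_p$-algebra $R$, a set $\cJ$ of ideals of $R$, and an interpretation
of the atoms in $\cM(R,\cJ)$, such that for all $f':A\to B$
\[ \den{f'}=\den f\quad\Longrightarrow\quad f'=f . \]
\end{theorem}

\proof
We may assume that $f$ is a point of a formula $C$. By Lemma~\ref{deriv} it is
denoted by a derivation $\pi$. Let $p$ exceed the number of uses of every
variable in $\pi$, and take the model of the previous section with
$k=\mathbb F_p$.

The similarities from $\pi$ to itself form a finite group. It has no element of
order $p$. For such an element would move some node, and a moved node nearest
to the root would lie in an orbit of $p$ children of a single $\wn$ node. So
$p$ does not divide the order of the group. By Proposition~\ref{count},
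$\lambda_0(\den\pi(\tau))\neq0$.

Suppose that $\den{f'}=\den f$, and let $\rho$ denote $f'$. Then
$\lambda_0(\den\rho(\tau))\neq0$. By Proposition~\ref{count} there is a
similarity from $\rho$ to $\pi$. Lemma~\ref{sound} gives $f'=f$.
\endproof

In particular, $\cF$ is residually finite: each morphism forms a class by itself
under some congruence that has finitely many classes in every hom-set. Without
exponentials, the field is arbitrary.

\begin{theorem}\label{mult}
Let $k$ be any field and $f$ a morphism of the free $*$-autonomous category on
a set of atoms. There are a finite-dimensional commutative $k$-algebra $R$ and
an interpretation in $\cM(R)$ that separates $f$ from all other parallel
morphisms.
\end{theorem}

\proof
By cut elimination, every point is denoted by a derivation without
exponentials. For such derivations there is one level, and there is at most one
isomorphism between two skeletons. So the scalar in Proposition~\ref{count} is
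$1$ for the derivations similar to that of $f$, and $0$ for the others. Apply
the second part of Lemma~\ref{sound}.
\endproof

The proof also shows that no equation is missing from Lemma~\ref{sound}.

\begin{corollary}\label{coh}
Two derivations of $\vdash\ ;C$ denote the same morphism of $\cF$ if and only if
they are similar.
\end{corollary}

\proof
If they denote the same morphism, they agree in the model built from the first,
and the proof of Theorem~\ref{main} produces a similarity. The converse is
Lemma~\ref{sound}.
\endproof

Similarity is a finite check and Lemma~\ref{deriv} is effective, so this also
decides equality in $\cF$. Completeness persists when non-logical morphisms are
added.

\begin{corollary}
The models $\cM(R,\cJ)$ are complete for the free classical linear category on
a set of atoms and any set of generating morphisms between formulas.
\end{corollary}

\proof
By transposition we regard the generators as points. Let $f\neq f':A\to B$ be
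built from the generators $c_i:\one\to C_i$, for $1\le i\le n$. Put
$G=\oc C_1\otimes\cdots\otimes\oc C_n$, and let $\gamma:\one\to G$ be the tensor
of the promotions of the $c_i$. Every morphism built from the $c_i$ has the form
$F\circ(\gamma\otimes\mathrm{id})$ with $F$ in $\cF$. This follows by induction
on its construction, since $\gamma$ is a morphism of comonoids and of
coalgebras: we duplicate $G$ for the binary operations, and promote it for
$\oc$.

The morphisms $F$ and $F'$ so obtained for $f$ and $f'$ are distinct. By
Theorem~\ref{main} they differ in some $\cM(R,\cJ)$. The module $\den G$ is
generated by the elements $[m_1]\otimes\cdots\otimes[m_n]$, so they differ at
one of these. Interpret $c_i$ as $m_i$, and the other generators as $0$.
\endproof

Finally we explain why we did not use the most familiar exponential. A model
has \emph{cofree exponentials} if $\varepsilon:\oc A\to A$ exhibits $\oc A$ as
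the cofree commutative comonoid on $A$. For a point $q:\one\to A$, we write
$q^\dagger=\oc q\circ\varphi_0$ for its promotion.

\begin{proposition}\label{cofree}
There are two distinct parallel morphisms of $\cF$ that agree in every classical
linear category with pushouts and cofree exponentials.
\end{proposition}

\proof
Let
\[ A=(\one\parr\one\parr\one)\parr((\bot\otimes\bot)\otimes\bot),\qquad
   T=(\one\parr(\bot\otimes\bot))^* . \]
Call the three leaves in $A$ by the names $1,2,3$, its inner tensor $g'$, and
its outer tensor $g$. Call the leaf and the tensor in $T^*$ by the names $4$ and
$j$. The only non-empty set $n_i$ among these tensors is $n_0(g)=\{g'\}$. Let
$q,q':\one\to A$ be the points with trees
\[ t=g(g'(1,2),3),\qquad t'=g(g'(3,1),2). \]
Let $s:T\to\one$ be the morphism with tree $j(4,0)$, where $0$ is the leaf of
the codomain. Eliminating the cut on $\one$, we see that $qs$ and $q's$ have the
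trees $j(4,t)$ and $j(4,t')$.

A half-tree of $j$ can be grafted onto any tree disjoint from it. So rotations
move $j_0\langle4\rangle$ to any leaf $i$ of $t$. There we have
$j(4,i)=j_1\langle i\rangle*4$, and rotations bring $j_1\langle i\rangle$ back
to the top. This exchanges $i$ with the spare leaf and changes the side of $j$
on which the spare leaf hangs. Do this at the first, second, third and first
positions in turn:
\[ (1,2,3;4)\to(4,2,3;1)\to(4,1,3;2)\to(4,1,2;3)\to(3,1,2;4). \]
The side has changed four times, so $j(4,t)\approx j(4,t')$. Hence $qs=q's$.

On the other hand, no rotation applies to $t$, because $n_0(g)=\{g'\}$. The
derivations of $q^\dagger s$ and $q'^\dagger s$ have the trees $t$ and $t'$ in
their inner level, and their skeleton has no non-trivial automorphism. By
Corollary~\ref{coh}, $q^\dagger s\neq q'^\dagger s$ in $\cF$.

Now take a model as in the statement. Let $i_0,i_1:\one\to D$ be the pushout of
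$s$ with itself. Suppressing unit isomorphisms, we have
\[ (i_0\otimes i_0)s=(i_0s)\otimes i_0=(i_1s)\otimes i_0
   =i_1\otimes(i_0s)=(i_1\otimes i_1)s . \]
So there are maps $D\to D\otimes D$ and $D\to\one$ that restrict along each
$i_r$ to $i_r\otimes i_r$ and to the identity. Since $i_0,i_1$ are jointly epic,
they make $D$ a commutative comonoid, and $i_0,i_1$ are comonoid morphisms. As
$qs=q's$, the points $q,q'$ induce a map $D\to A$. It lifts to a comonoid
morphism $D\to\oc A$. By uniqueness of liftings, the restrictions of this
morphism along $i_0$ and $i_1$ are $q^\dagger$ and $q'^\dagger$. Since
$i_0s=i_1s$, we get $q^\dagger s=q'^\dagger s$.
\endproof

Some questions remain. The algebra in Theorem~\ref{main} depends on the
morphism and is very large; we have made no attempt to minimize it. With
exponentials, our count needs a large characteristic, and we do not know whether
one fixed prime suffices. We have not treated the additive connectives. In a
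module category products and coproducts coincide, so they may call for a
different class of models.

\end{document}
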